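\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\def\real{{\mathbb R}}
\def\thetahat{{\widehat\theta}}
\def\Ghat{{\widehat G}}
\def\sighat{{\widehat\sigma}}
\def\Asc{{\mathcal A}}
\def\Dsc{{\mathcal D}}
\def\Gsc{{\mathcal G}}
\def\Isc{{\mathcal I}}
\def\Qsc{{\mathcal Q}}
\def\Tsc{{\mathcal T}}
\def\Zsc{{\mathcal Z}}
\def\bz{\boldsymbol{z}}
\def\bZ{\boldsymbol{Z}}
\def\Sbar{{\overline S}}
\def\Pm{{\mathbb P}_m}
\def\sumim{\sum_{i=1}^m}
\def\convdist{\stackrel{D}{\longrightarrow}}
\def\bib{\vskip5pt\par\noindent\hangindent=1 true cm\hangafter=1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\centerline{\Large\bf Sharp Sample Size Thresholds for Mixed Models}
\vskip1mm
\centerline{\Large\bf with Nonparametric Multivariate Random Effects}
\vskip5mm
\centerline{Claude. Autonomous unpublished manuscript}
\vskip6mm
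\centerline{\large\bf Abstract}
\vskip2mm

Maestrini \textit{et al.} (2023) sharpened the asymptotics of mixed models with Gaussian random effects by expanding each group's score as a ratio of integrals. We apply this idea to the Kiefer--Wolfowitz estimator, which leaves the distribution of the $d$-variate random effects unspecified. With $m$ groups of size $n$ and a smooth random effects density, its error for the fixed parameters is a sample mean plus a second term of order at most $n^{-1}\min(1,n^{d/2}/m)$, up to factors $n^{o(1)}$. It is therefore asymptotically normal and correctly centred when $m$ is of smaller polynomial order than $n$, or of larger polynomial order than $n^{d-1}$. A Gaussian example shows that it can fail at every polynomial order in between. Valid likelihood ratio confidence intervals follow.

\vskip3mm
\noindent
\textit{Keywords:} Incidental parameters, Laplace approximation, Nonparametric maximum likelihood, Random slopes.

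\section{Introduction}

Mixed models with random intercepts and slopes are usually fitted under a normality assumption that is hard to check. Kiefer \& Wolfowitz (1956) proposed maximising the likelihood over all random effects distributions instead, and proved consistency. Their estimator is used in econometrics (Heckman \& Singer, 1984), pharmacokinetics (Mallet, 1986) and generalised linear mixed models (Aitkin, 1999). Its limit distribution is a long-standing problem. Van der Vaart (1996) proved asymptotic normality in several models with a special score structure. We know of no published result for general models with multivariate random effects.

We study this problem when the number of groups $m$ and the group size $n$ both diverge, as in Jiang \textit{et al.} (2022). The standard error is then of order $(mn)^{-1/2}$. Treating the effects as free parameters causes a bias of order $1/n$ (Neyman \& Scott, 1948; Hahn \& Newey, 2004). So does a wrong parametric random effects distribution, although this leading bias shrinks as the family is enlarged (Arellano \& Bonhomme, 2009). Purpose-built estimating equations remove the bias to any chosen order (Bonhomme \textit{et al.}, 2026), and Beyhum \textit{et al.} (2026) treat average effects. None of these results says whether unrestricted maximum likelihood needs a correction.

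The answer depends on the dimension $d$ of the random effects. No correction is needed if $m\ge n^{d-1+c}$ for some $c>0$, however high the polynomial order of $m$. The exponent $d-1$ cannot be lowered. For $d\ge3$ there is a range $n\ll m\ll n^{d-1}$ in which the bias can dominate the standard error, so adding groups can first invalidate inference and later restore it. As a heuristic, the data resolve about $n^{d/2}$ cells of the random effects space. Each fitted cell adds a term of order one to a score whose standard deviation is $(mn)^{1/2}$.

Our starting point is the method of Maestrini \textit{et al.} (2023). They write the score of a group as a ratio of integrals, simplify it by integration by parts, expand the ratio beyond its leading term and take moments. The fitted distribution here is discrete, so their expansion does not apply to it. We instead carry the expansion to all orders at the \emph{true} density, and use it to construct a least favourable perturbation of that density. The optimality conditions of the estimator, together with a new stability inequality for posterior means, then show that the remaining error is quadratic in the Hellinger error of the fit.

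Several ingredients have earlier sources. The optimality conditions are those of Lindsay (1983), and their use for Hellinger bounds in convex models is described by van de Geer (2000). Entropy bounds by moment matching follow Ghosal \& van der Vaart (2001). Our stability inequality is an analogue, for general models, of those for Gaussian location mixtures in Jiang \& Zhang (2009) and Saha \& Guntuboyina (2020). The operator that we invert is the one iterated by Dhaene \& Weidner (2023).

Section \ref{sec:model} sets out the model and the estimator. Section \ref{sec:main} gives the main result and its converse, and Section \ref{sec:utility} discusses their use. All proofs are in the supplement that follows the references.

\section{Model Description and Nonparametric Maximum Likelihood Estimation}\label{sec:model}

For $1\le i\le m$ and $1\le j\le n$, suppose that
\begin{equation}
Z_{ij}\,|\,U_i\ \mbox{are independent with density}\ f(z;\theta^0,U_i),\qquad
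U_i\ \mbox{are independent with distribution}\ G^0 .
\label{eq:model}
\end{equation}
The $U_i$ are unobserved vectors in $\real^d$. The parameter $\theta^0$ is an interior point of a compact convex set $\Theta$ in a Euclidean space. In regression models $Z_{ij}$ consists of a response and its predictors, and the predictor distribution is absorbed into the dominating measure.

Let $A$ be the closed ball in $\real^d$ with centre zero and radius $r\ge2$. The radius may grow with $n$, whilst $f$, $\theta^0$ and $G^0$ are fixed. For $\bz=(z_1,\ldots,z_n)$ and a distribution $G$ on $A$, put
$$f_n(\bz;\theta,u)\equiv\prod_{j=1}^nf(z_j;\theta,u)\quad\mbox{and}\quad
p(\bz;\theta,G)\equiv\int f_n(\bz;\theta,u)\,dG(u).$$
With $\bZ_i\equiv(Z_{i1},\ldots,Z_{in})$, the log-likelihood and profile log-likelihood are
$$L(\theta,G)\equiv\sumim\log p(\bZ_i;\theta,G)\quad\mbox{and}\quad L_P(\theta)\equiv\max_G L(\theta,G).$$
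The estimator $(\thetahat,\Ghat)$ is any measurable maximiser of $L$ over $\Theta$ and all distributions on $A$.

\section{Two-Term Asymptotic Results}\label{sec:main}

\subsection{Notation for the Main Result}

Write $\xi=(\theta,u)$, $\Xi\equiv\Theta\times A$ and $\ell\equiv\log f$. Let $E_\xi$ denote expectation under $f(\cdot;\xi)$. Let $I(\xi)$ be the Fisher information of one observation, partitioned according to $\theta$ and $u$. Define
$$\rho\equiv I_{\theta u}I_{uu}^{-1},\qquad s\equiv\nabla_\theta\ell-\rho\nabla_u\ell,\qquad
\Isc\equiv I_{\theta\theta}-\rho I_{u\theta},\qquad \Isc^0\equiv\int\Isc(\theta^0,u)\,dG^0(u).$$
Thus $s$ is the efficient score for $\theta$ and $\Isc$ is its covariance matrix. A sequence is called \emph{negligible} if it is $O(n^{-a})$ for every $a>0$.

\subsection{Assumptions for the Main Result}

\begin{itemize}
\item[(A1)] The density $f$ is positive and infinitely differentiable in $\xi$, and $r=n^{o(1)}$. For each fixed $j,q\ge1$,
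$\ \sup_{\xi\in\Xi}E_\xi\sup_{\zeta\in\Xi}|\nabla^j\ell(Z;\zeta)|^q\le n^{o(1)}$.
\item[(A2)] Uniformly over $\xi,\zeta\in\Xi$, $\ E_\xi\{\ell(Z;\xi)-\ell(Z;\zeta)\}\ge n^{-o(1)}|\xi-\zeta|^2$.
\item[(A3)] $G^0$ has a continuous density $g$. On $\{g>0\}$, $\log g$ is infinitely differentiable, with $|\nabla^j\log g|\le C_{j,\delta}\,g^{-\delta}$ for all $j\ge1$ and $\delta>0$. The supremum and the integral of $g$ over $|u|\ge r-1$ are negligible. The matrix $\Isc^0$ is finite.
\item[(A4)] Both $m$ and $n$ diverge, with $m\le n^B$ for some fixed $B$.
\end{itemize}

For fixed $r$, (A1) and (A2) are ordinary smoothness and identifiability conditions. The factors $n^{o(1)}$ accommodate unbounded random effects. The derivative condition in (A3) holds for normal densities, finite normal mixtures and the density proportional to $\exp\{-1/(1-|u|^2)\}$ on the unit ball.

\subsection{Statement of the Main Result}

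\begin{theorem}\label{thm:main}
Under (A1)--(A4), for every $\varepsilon>0$,
\begin{equation}
\thetahat-\theta^0=\frac{(\Isc^0)^{-1}}{mn}\sumim\sum_{j=1}^n s(Z_{ij};\theta^0,U_i)
+O_p\Big\{\frac{n^{\varepsilon}}{n}\min\Big(1,\frac{n^{d/2}}{m}\Big)\Big\}+o_p\{(mn)^{-1/2}\}.
\label{eq:main}
\end{equation}
Suppose also that, for some $c>0$, each pair $(m,n)$ satisfies
\begin{equation}
m\le n^{1-c}\quad\mbox{or}\quad m\ge n^{d-1+c}.
\label{eq:range}
\end{equation}
Then
$$(mn)^{1/2}(\thetahat-\theta^0)\convdist N\big(0,(\Isc^0)^{-1}\big),$$
and $\widehat\Isc\equiv\int\Isc(\thetahat,u)\,d\Ghat(u)$ is consistent for $\Isc^0$. The likelihood ratio statistic for testing the true values of any $q$ entries of $\theta$ converges in distribution to $\chi^2_q$.
\end{theorem}

Condition (\ref{eq:range}) imposes nothing when $d=1$. For a random intercept and one random slope, it excludes only $m=n^{1+o(1)}$.

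\subsubsection{The Generalised Linear Mixed Model Special Case}

Take Bernoulli, Poisson or Gaussian responses with cumulant function $b$, known dispersion $\phi$ and natural parameter $u^TX_{\rm A}+\theta^TX_{\rm B}$. Let the predictor vector $X=(X_{\rm A},X_{\rm B})$ be bounded, with $E(XX^T)$ nonsingular. On $\Xi$ we have $b''\ge e^{-Cr}$, and each moment in (A1) is at most $e^{Cr}$ for some constant $C$. Hence $r=2+(\log n)^{2/3}$ satisfies (A1)--(A3) whenever $G^0$ is a finite normal mixture.

Let $\Omega(u)\equiv E\{b''(u^TX_{\rm A}+(\theta^0)^TX_{\rm B})XX^T\}$. The asymptotic covariance matrix of $\thetahat$ is
$$\frac{\phi}{mn}\Big[E\big\{\Omega_{\rm BB}(U)-\Omega_{\rm AB}(U)^T\Omega_{\rm AA}(U)^{-1}\Omega_{\rm AB}(U)\big\}\Big]^{-1}.$$
For normal $G^0$ this is the expression in Jiang \textit{et al.} (2022) and Maestrini \textit{et al.} (2023), where normality is assumed in the fit. Under (\ref{eq:range}), dropping that assumption costs nothing to first order.

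\subsubsection{The Gaussian Response Special Case}

The second term of (\ref{eq:main}) is attained in the model
\begin{equation}
Z_{ij}\,|\,U_i\sim N(U_i,\theta^0I_d),\qquad U_i\sim N(0,I_d),\qquad\Theta=[\tfrac12,2],\qquad r=2+(\log n)^{2/3},
\label{eq:gauss}
\end{equation}
which satisfies (A1)--(A3).

\begin{theorem}\label{thm:sharp}
Consider model (\ref{eq:gauss}), with $m$ and $n$ diverging.
\begin{itemize}
\item[(a)] If $d\ge3$ and $m=o(n^{d/2})$, then
$$(mn)^{1/2}\Big[\thetahat-\theta^0+\frac{\theta^0\{1+o_p(1)\}}{n}\Big]\convdist N\big(0,2(\theta^0)^2/d\big).$$
If $d=2$ and $m/n$ tends to a sufficiently small positive constant, then every limit distribution of $(mn)^{1/2}(\thetahat-\theta^0)$ has negative mean.
\item[(b)] Let $d\ge3$ and $d/2\le\gamma<d-1$. For every $\theta^0$ in a dense $G_\delta$ subset of $(\frac12,2)$, there is a sequence of pairs $(m,n)$ with $\log m/\log n\to\gamma$ along which
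$$P\Big\{\thetahat-\theta^0<-\frac{n^{d/2-1}}{m(\log m)^2}\Big\}\to1.$$
\end{itemize}
\end{theorem}

So for every $\gamma\in(1,d-1)$ there are sequences with $m=n^{\gamma+o(1)}$ along which $(mn)^{1/2}(\thetahat-\theta^0)\to-\infty$ in probability. Neither exponent in (\ref{eq:range}) can be improved.

\section{Utility of the Results}\label{sec:utility}

\subsection{Confidence Intervals}

Under (\ref{eq:range}), an asymptotic $100(1-\alpha)\%$ confidence set for the $k$th entry of $\theta^0$ is
$$\Big\{t:\ 2L_P(\thetahat)-2\max_{\theta:\,\theta_k=t}L_P(\theta)\le\chi^2_{1,1-\alpha}\Big\}.$$
It requires no bias correction, no choice of the number of mass points and no knowledge of the predictor distribution. When $\Isc$ can be evaluated, Wald intervals based on $\widehat\Isc^{-1}/(mn)$ are also valid. With three or more random effects and $n\ll m\ll n^{d-1}$, Theorem \ref{thm:sharp} shows that a bias-corrected method may be needed.

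\subsection{Limits of the Theory}

We do not treat bounded $n$, serial dependence, rough random effects densities or predictors that depend on the random effects. The thresholds are determined only up to factors $n^{o(1)}$. Theorem \ref{thm:sharp}(b) gives failure along some sequences, which suffices for sharpness, and we have not proved failure along all of them.

\section*{References}

\bib Aitkin, M. (1999). A general maximum likelihood analysis of variance components in generalized linear models. \textit{Biometrics}, \textbf{55}, 117--128.

\bib Arellano, M. \& Bonhomme, S. (2009). Robust priors in nonlinear panel data models. \textit{Econometrica}, \textbf{77}, 489--536.

\bib Beyhum, J., Dhaene, G., Pakel, C. \& Weidner, M. (2026). Approximate operator inversion for average effects in nonlinear panel models. arXiv:2605.05037.

\bib Bonhomme, S., Jochmans, K. \& Weidner, M. (2026). A Neyman-orthogonalization approach to the incidental parameter problem in likelihood models. arXiv:2412.10304.

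\bib Dhaene, G. \& Weidner, M. (2023). Approximate functional differencing. \textit{SERIEs}, \textbf{14}, 379--416.

\bib Ghosal, S. \& van der Vaart, A.W. (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. \textit{The Annals of Statistics}, \textbf{29}, 1233--1263.

\bib Hahn, J. \& Newey, W. (2004). Jackknife and analytical bias reduction for nonlinear panel models. \textit{Econometrica}, \textbf{72}, 1295--1319.

\bib Heckman, J. \& Singer, B. (1984). A method for minimizing the impact of distributional assumptions in econometric models for duration data. \textit{Econometrica}, \textbf{52}, 271--320.

\bib Jiang, J., Wand, M.P. \& Bhaskaran, A. (2022). Usable and precise asymptotics for generalized linear mixed model analysis and design. \textit{Journal of the Royal Statistical Society, Series B}, \textbf{84}, 55--82.

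\bib Jiang, W. \& Zhang, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. \textit{The Annals of Statistics}, \textbf{37}, 1647--1684.

\bib Kiefer, J. \& Wolfowitz, J. (1956). Consistency of the maximum likelihood estimator in the presence of infinitely many incidental parameters. \textit{The Annals of Mathematical Statistics}, \textbf{27}, 887--906.

\bib Lindsay, B.G. (1983). The geometry of mixture likelihoods: a general theory. \textit{The Annals of Statistics}, \textbf{11}, 86--94.

\bib Maestrini, L., Bhaskaran, A. \& Wand, M.P. (2023). Second term improvement to generalised linear mixed model asymptotics. arXiv:2303.17855.

\bib Mallet, A. (1986). A maximum likelihood estimation method for random coefficient regression models. \textit{Biometrika}, \textbf{73}, 645--656.

\bib Neyman, J. \& Scott, E.L. (1948). Consistent estimates based on partially consistent observations. \textit{Econometrica}, \textbf{16}, 1--32.

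\bib Saha, S. \& Guntuboyina, A. (2020). On the nonparametric maximum likelihood estimator for Gaussian location mixture densities with application to Gaussian denoising. \textit{The Annals of Statistics}, \textbf{48}, 738--762.

\bib van de Geer, S. (2000). \textit{Empirical Processes in M-Estimation.} Cambridge: Cambridge University Press.

\bib van der Vaart, A.W. (1996). Efficient maximum likelihood estimation in semiparametric mixture models. \textit{The Annals of Statistics}, \textbf{24}, 862--878.

\vfill\eject
\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand{\thesection}{S.\arabic{section}}
\setcounter{equation}{0}
\setcounter{section}{0}

\centerline{\Large Supplement for:}
\vskip3mm
\centerline{\Large\bf Sharp Sample Size Thresholds for Mixed Models}
\vskip1mm
\centerline{\Large\bf with Nonparametric Multivariate Random Effects}

\section{Introduction}

Sections \ref{sec:regular}--\ref{sec:finish} prove Theorem \ref{thm:main}, and Section \ref{sec:gauss} proves Theorem \ref{thm:sharp}. Positive constants $c$ and $C$ may change between occurrences. Every $n^{o(1)}$ is deterministic and uniform in $i$, $\bz$, $u$, $\theta$ and $G$. An event is \emph{typical} if its complement has negligible probability.

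Fix a small $\varepsilon>0$ and set
$$\nu\equiv2B+6,\qquad N\equiv\lfloor n^{1-\varepsilon}\rfloor,\qquad K\equiv n^{d/2}.$$
Taylor expansions are taken to a fixed order $k$, which is large in terms of $\varepsilon$ and $\nu$. We split $\bz=(\bz',\bz'')$, where $\bz''$ holds the last $N$ observations. Define
$$\ell_n\equiv\log f_n,\qquad S(\bz;\xi)\equiv\sum_{j=1}^ns(z_j;\xi),\qquad
\Sbar(\bz;\theta,G)\equiv\frac{\int S(\bz;\theta,u)f_n(\bz;\theta,u)\,dG(u)}{\int f_n(\bz;\theta,u)\,dG(u)}.$$
When $\theta=\theta^0$ we omit it and write $E_u$, $f_n(\bz;u)$, $S(\bz;u)$, $p_G$ and $\Sbar_G$. The law with density $p_G$ is $P_G$, and the subscript $0$ stands for $G^0$. We replace $G^0$ by its conditional distribution on $A$, which changes the law of the data negligibly.

By (A1), expectations of products of derivatives of $\ell$ may be differentiated under the integral sign: integrate the derivative along a segment and apply Fubini's theorem. All their derivatives are at most $n^{o(1)}$ on $\Xi$. By (A2), $|I^{-1}|\le n^{o(1)}$, so the same derivative bounds hold for $\rho$ and $\Isc$. Differentiating $E_\xi s(Z;\xi)=0$ gives
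\begin{equation}
E_\xi\nabla_us(Z;\xi)=0\quad\mbox{and}\quad E_\xi\nabla_\theta s(Z;\xi)=-\Isc(\xi).
\label{eq:orth}
\end{equation}

\section{Regular Samples}\label{sec:regular}

Let $\Tsc(u)$ be the set of $\bz$ such that
$$\sup_{\zeta\in\Xi}\Big|\sum_{j\in\mathcal J}\{\nabla^l\ell(z_j;\zeta)-E_u\nabla^l\ell(Z;\zeta)\}\Big|\le\lambda|\mathcal J|^{1/2},\qquad1\le l\le k+5,$$
when $\mathcal J$ is the index set of $\bz$, of $\bz'$ or of $\bz''$. For $\lambda=n^\delta$, with any fixed $\delta>0$, this event is typical under $f_n(\cdot;u)$, uniformly in $u\in A$. This follows from Rosenthal's inequality on a grid of polynomial size, with the next derivative used between grid points. By a diagonal argument the event remains typical for some $\lambda=n^{o(1)}$, which we fix.

Let $\bz\in\Tsc(u)$ and $y\equiv|\zeta-(\theta^0,u)|$. Integrating the bound for $l=1$ along a segment and using (A2) gives the first of
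\begin{equation}
\ell_n(\bz;\zeta)-\ell_n(\bz;u)\le n^{o(1)}-n^{1-o(1)}y^2,\qquad|\nabla^l\ell_n(\bz;\zeta)|\le n^{1+o(1)}.
\label{eq:global}
\end{equation}
The second follows from (A1). If $y\le n^{-1/2+o(1)}$, then (\ref{eq:orth}) also gives
\begin{equation}
|\nabla\ell_n(\bz;\zeta)|+|\nabla_uS(\bz;\zeta)|+|\nabla_\theta S(\bz;\zeta)+n\Isc(\theta^0,u)|\le n^{1/2+o(1)}.
\label{eq:local}
\end{equation}
The bounds on the log-likelihood also hold for $\bz'$. For $\bz''$ the derivative bounds become $Nn^{o(1)}$ and $N^{1/2}n^{o(1)}$.

A \emph{window} is a ball about $u$ of radius $n^{-1/2+o(1)}$. By (\ref{eq:global}) and (\ref{eq:local}), a large enough window has the following property.
\begin{itemize}
\item[(W)] If $|\theta-\theta^0|\le n^{-1/2+o(1)}$, then $f_n(\bz;\theta,\cdot)$ divided by its maximum is negligible outside the window. So if $p(\bz;\theta,G)$ is at least $n^{-C}$ times this maximum, the posterior under $(\theta,G)$ has negligible mass outside the window. The same holds for $\bz'$.
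\end{itemize}
By (\ref{eq:local}), $S(\bz;\cdot)$ varies by at most $n^{o(1)}$ over a window.

Let $v=v(\bz)$ be a measurable maximiser of $f_n(\bz;\cdot)$ on $A$, and let $f^*(\bz)$ be the maximum. If $\bz\in\Tsc(u)$ then $v$ lies in the window. Hence $\bz\in\Tsc(v)$ after $\lambda$ is enlarged to another sequence $n^{o(1)}$. Let $\Zsc$ be the set of $\bz$ with this last property, so that $\Tsc(u)\subset\Zsc$ for all $u$. Put
$$\Zsc_0\equiv\{\bz\in\Zsc:\ g(v(\bz))\ge n^{-\nu}/2\}.$$
By (A3), any window on which $g$ exceeds $cn^{-\nu}$ somewhere lies inside $A$, and $g$ varies on it by a factor $1+o(1)$. Also $G^0(g<Cn^{-\nu})\le n^{-\nu+o(1)}$. Therefore $P_0(\Zsc_0^c)\le n^{-\nu+o(1)}$.

For $\bz\in\Zsc$ we have $f_n(\bz;\cdot)\ge f^*(\bz)/2$ within distance $1/n$ of $v$. Thus $p_0\ge n^{-C}f^*$ on $\Zsc_0$, and (W) applies to $G^0$ there. The same argument applies to $\bz'$.

\section{Exact Score Expression and Its Leading Term}\label{sec:leading}

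Let $G_\theta$ be any maximiser of $L(\theta,\cdot)$. Differentiating towards point masses gives (Lindsay, 1983)
\begin{equation}
\Dsc(u)\equiv\frac1m\sumim\frac{f_n(\bZ_i;\theta,u)}{p(\bZ_i;\theta,G_\theta)}\le1\quad\mbox{on $A$, with equality on the support of $G_\theta$.}
\label{eq:KKT}
\end{equation}
In particular, $p(\bZ_i;\theta,G_\theta)\ge m^{-1}\max_uf_n(\bZ_i;\theta,u)$.

We work on the typical event that $|U_i|\le r-1$ and $\bZ_i\in\Tsc(U_i)$ for all $i$. The empirical distribution of the $U_i$ shows that $L_P(\theta^0)\ge\sum_i\ell_n(\bZ_i;U_i)-m\log m$. By (\ref{eq:global}),
$$L_P(\theta)\le\sumim\ell_n(\bZ_i;U_i)+mn^{o(1)}-mn^{1-o(1)}|\theta-\theta^0|^2.$$
Hence $|\thetahat-\theta^0|\le n^{-1/2+o(1)}$.

For any $\theta$ in this range, (W) shows that $\Dsc<1$ on the boundary of $A$. So $\nabla\Dsc=0$ on the support of $G_\theta$, and $\int\rho(\theta,u)\nabla\Dsc(u)\,dG_\theta(u)=0$. This identity plays the role of the integration by parts in Maestrini \textit{et al.} (2023). Subtracting $m$ times this integral from the partial derivative of $L$ gives
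\begin{equation}
\nabla_\theta L(\theta,G_\theta)=\sumim\Sbar(\bZ_i;\theta,G_\theta).
\label{eq:exact}
\end{equation}

Define $\Delta\equiv(mn)^{-1/2}\sum_iS(\bZ_i;U_i)$ and $J\equiv m^{-1}\sum_i\Isc(\theta^0,U_i)$. The law of large numbers gives $J\to\Isc^0$ in probability, and $\Isc^0$ is positive definite by (A2). Lyapunov's theorem, conditionally on the $U_i$, gives $\Delta\convdist N(0,\Isc^0)$. From (W) and (\ref{eq:local}),
\begin{equation}
\nabla_\theta L(\theta,G_\theta)=(mn)^{1/2}\Delta-mnJ(\theta-\theta^0)+O(mn^{o(1)}).
\label{eq:crude}
\end{equation}
The left-hand side vanishes at $(\thetahat,\Ghat)$. This proves (\ref{eq:main}) when $m\le K$. When $m>K$, it shows that $|\thetahat-\theta^0|\le n^{-2/3}$ with probability tending to one. Sections \ref{sec:net}--\ref{sec:second} improve the remainder in (\ref{eq:crude}) for $m>K$.

\section{Finite Approximation of the Mixing Distributions}\label{sec:net}

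\begin{lemma}\label{lem:net}
There is a finite set $\Gsc$ of distributions on $A$, with $\log|\Gsc|\le Kn^{d\varepsilon+o(1)}$, such that (W) applies to each of its members for every $\bz\in\Zsc$. For every $G$ on $A$ there is a $G'\in\Gsc$ with
$$|p_G-p_{G'}|+|p_G\Sbar_G-p_{G'}\Sbar_{G'}|\le n^{-\nu}f^*\quad\mbox{on}\ \Zsc.$$
\end{lemma}

\begin{proof}
For $\bz\in\Zsc$, let $F(u)\equiv(1,S(\bz;u))f_n(\bz;u)/f^*(\bz)$. By (\ref{eq:global}), (\ref{eq:local}) and (W), we have $|\nabla^lF|\le n^{(l+1)/2+o(1)}$ on $A$ for $l\le k+1$. Partition $A$ into $Kn^{d\varepsilon+o(1)}$ convex cells of diameter at most $n^{-1/2-\varepsilon}$. On each cell, $F$ is within $n^{1/2-(k+1)\varepsilon+o(1)}\le n^{-\nu-1}$ of a polynomial of degree $k$.

By Carath\'eodory's theorem, the restriction of $G$ to a cell may be replaced by a measure with boundedly many atoms and the same moments up to degree $k$. Round the atoms and weights to grids of mesh $n^{-C}$, with $C$ large. Then mix in the uniform distribution on $A$ with weight $n^{-\nu-2}$. These steps change $\int F\,dG$ by $o(n^{-\nu})$, and the number of possible outcomes is as stated. The uniform component ensures that $p_{G'}\ge n^{-C}f^*$ on $\Zsc$, and likewise for $\bz'$.
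\end{proof}

\section{Stability of Integral Ratios}\label{sec:stable}

Define
$$\psi(\bz)\equiv\begin{cases}\Sbar_0(\bz),&\bz\in\Zsc_0,\\ S(\bz;v(\bz)),&\bz\in\Zsc\setminus\Zsc_0,\\0,&\bz\notin\Zsc,\end{cases}
\qquad\mbox{and}\qquad R_G\equiv(\Sbar_G-\psi)1_{\Zsc}.$$
Let $H_G^2\equiv\int(p_G^{1/2}-p_0^{1/2})^2$, and let $\|\cdot\|_G$ be the norm of $L^2(P_G)$. For any function $F$, the Cauchy--Schwarz and triangle inequalities give
\begin{equation}
|(P_G-P_0)F|\le H_G(\|F\|_G+\|F\|_0)\quad\mbox{and}\quad\|F\|_G\le\|F\|_0+H_G\|F\|_\infty.
\label{eq:hell}
\end{equation}

\begin{lemma}\label{lem:stable}
For $G\in\Gsc$, $\ \|R_G\|_\infty\le n^{o(1)}$ and $\|R_G\|_0\le n^{\varepsilon+o(1)}H_G+n^{-\nu/2+o(1)}$.
\end{lemma}

\begin{proof}
The first bound follows from (W). Since $P_0(\Zsc_0^c)\le n^{-\nu+o(1)}$, it remains to consider $\bz\in\Zsc_0$. We express $\Sbar_G$ through posterior moments given $\bz'$, and then identify those moments with predictive means.

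Let $v'$ maximise the likelihood of $\bz'$. Let $W$ be a window about $v'$ that carries all but a negligible part of the posteriors given $\bz$ and given $\bz'$, under both $G$ and $G^0$. Put
$$a_0(u)\equiv\frac{f_N(\bz'';u)}{f_N(\bz'';v')}\quad\mbox{and}\quad a_1(u)\equiv\frac Nn\,a_0(u)\{S(\bz;u)-S(\bz;v')\}.$$
By Bayes' theorem, up to a negligible error,
\begin{equation}
\Sbar_G(\bz)-S(\bz;v')=\frac nN\,\frac{E_G\{a_1(U)1_W(U)\,|\,\bz'\}}{E_G\{a_0(U)1_W(U)\,|\,\bz'\}}.
\label{eq:bayes}
\end{equation}
Here $\bz''$ is held fixed in $a_0$ and $a_1$. The same identity holds for $G^0$.

On $W$, the variable $y\equiv N^{1/2}(u-v')$ satisfies $|y|\le n^{-\varepsilon/2+o(1)}$. By Section \ref{sec:regular}, $a_0=1+o(1)$ on $W$, and the $y$-derivatives of $a_0$ and $a_1$ of orders $0$ to $k+1$ are at most $n^{o(1)}$. Define
$$e(z)\equiv I_{uu}(\theta^0,v')^{-1}\nabla_u\ell(z;\theta^0,v')\quad\mbox{and}\quad Y(u)\equiv N^{1/2}E_ue(Z).$$
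As a function of $y$, $Y$ vanishes at zero, has identity derivative there, and has derivatives at most $n^{o(1)}$. Matching Taylor coefficients degree by degree therefore gives, on $W$,
$$a_l(u)=\sum_{|\alpha|\le k}c_{l\alpha}Y(u)^\alpha+O(n^{-\nu-1}),\qquad l=0,1.$$
The coefficients satisfy $|c_{l\alpha}|\le n^{o(1)}$ and do not depend on $G$. Since $Y$ is polynomially bounded on $A$, the indicator of $W$ can be removed from the polynomial terms. So (\ref{eq:bayes}) yields
\begin{equation}
|R_G(\bz)|\le n^{\varepsilon+o(1)}\sum_{|\alpha|\le k}\big|E_G\{Y(U)^\alpha|\bz'\}-E_0\{Y(U)^\alpha|\bz'\}\big|+n^{-\nu}.
\label{eq:moments}
\end{equation}

Choose $|\alpha|$ disjoint blocks of size $\lfloor N/k\rfloor$ in $\bZ''$. On each block take $N^{1/2}$ times the average of the appropriate entry of $e$, and let $T_\alpha(\bZ'')$ be the product of these quantities. Then
$$E_uT_\alpha=Y(u)^\alpha\quad\mbox{and}\quad E_uT_\alpha^2\le\{|Y(u)|^2+n^{o(1)}\}^{|\alpha|}.$$
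Hence $E_G\{Y(U)^\alpha|\bz'\}=E_G(T_\alpha|\bz')$ and $E_G(T_\alpha^2|\bz')\le n^{o(1)}$, and likewise for $G^0$. Let $H(\bz')$ be the Hellinger distance between the two conditional laws of $\bZ''$ given $\bz'$. By the first inequality of (\ref{eq:hell}) for these laws, each difference in (\ref{eq:moments}) is at most $n^{o(1)}H(\bz')$.

Finally,
$$p_0(\bz')^{1/2}\{p_G(\bz''|\bz')^{1/2}-p_0(\bz''|\bz')^{1/2}\}
=\{p_G(\bz)^{1/2}-p_0(\bz)^{1/2}\}+\{p_0(\bz')^{1/2}-p_G(\bz')^{1/2}\}p_G(\bz''|\bz')^{1/2}.$$
Marginalisation does not increase Hellinger distance, so $\|H(\cdot)\|_0\le2H_G$. This proves the lemma.
\end{proof}

\section{Expansion of Integral Ratios to All Orders}\label{sec:laplace}

For a function $t$ on $A$, let $\overline t(\bz)$ be its posterior mean under $G^0$.

\begin{lemma}\label{lem:lfd}
There is a function $h$ on $A$, with $|h|\le n^{o(1)}$, such that
$$|E_u(\psi-\overline h)|\le n^{-\nu}\quad\mbox{whenever}\ g(u)\ge n^{-\nu}.$$
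\end{lemma}

\begin{proof}
Let $\Asc$ be the algebra of functions of $u$ generated by three families: the derivatives of $\log g$ of positive order, the entries of $I_{uu}(\theta^0,u)^{-1}$, and the $E_u$-expectations of products of derivatives of $\ell$ at $(\theta^0,u)$. It is closed under differentiation. By (A1)--(A3), each fixed member is at most $n^{o(1)}$ on $\{g\ge n^{-\nu}/4\}$. When taking posterior means we set members of $\Asc$ to zero outside this set.

Let $g(u)\ge n^{-\nu}$ and $\bz\in\Tsc(u)$, so that $\bz\in\Zsc_0$. Let $V$ collect the sums
$$n^{-1/2}\sum_{j=1}^n\{\nabla^l\ell(z_j;\theta^0,u)-E_u\nabla^l\ell(Z;\theta^0,u)\},\qquad1\le l\le k+4.$$
Then $|V|\le n^{o(1)}$. Let $V_1$ be the part corresponding to $\nabla_u\ell$. Put $u'=u+n^{-1/2}x$, and write $\approx$ for equality up to $O(n^{-(k+1)/2+o(1)})$. For $|x|\le n^{o(1)}$, Taylor's theorem gives
\begin{align*}
\log\frac{f_n(\bz;u')g(u')}{f_n(\bz;u)g(u)}&\approx x^TV_1-\tfrac12x^TI_{uu}x+\sum_{l=1}^kn^{-l/2}\pi_l(x,V),\\
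S(\bz;u')-S(\bz;u)&\approx\sum_{l=0}^kn^{-l/2}\pi'_l(x,V).
\end{align*}
The $\pi_l$ and $\pi'_l$ are fixed polynomials whose coefficients are members of $\Asc$ evaluated at $u$. The second line has no term of order $n^{1/2}$, because of (\ref{eq:orth}). Any $t\in\Asc$ has a similar expansion with leading term $t(u)$.

Take the window large enough that both the posterior and the polynomial moments of $N(I_{uu}^{-1}V_1,I_{uu}^{-1})$ have negligible contributions from outside it. Expand the exponential of the small terms and integrate against this normal law. Its moments are polynomials in $V_1$ and $I_{uu}^{-1}$. The series for the denominator has leading term one, so the two series may be divided. It follows that $\psi(\bz)-S(\bz;u)$ and $\overline t(\bz)-t(u)$ have expansions in powers of $n^{-1/2}$, starting at the zeroth and first powers respectively. Their coefficients are polynomials in $V$ over $\Asc$.

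Each moment of $V$ is a polynomial in $n^{-1/2}$ over $\Asc$. The complement of $\Tsc(u)$ contributes negligibly, and $E_uS(\bZ;u)=0$. Hence
$$E_u\psi\approx\sum_{l=0}^kn^{-l/2}b_l(u)\quad\mbox{and}\quad E_u\overline t\approx t(u)+\sum_{l=1}^kn^{-l/2}(\Lambda_lt)(u).$$
The entries of $b_l$ are in $\Asc$, and the $\Lambda_l$ are linear maps from $\Asc$ to itself. Neither depends on $n$. Define recursively, entry by entry,
$$h_l\equiv b_l-\sum_{j=1}^l\Lambda_jh_{l-j},\qquad\mbox{and put}\qquad h\equiv\sum_{l=0}^kn^{-l/2}h_l.$$
Then $E_u\overline h\approx E_u\psi$, which proves the lemma for $k\ge2\nu$.
\end{proof}

\section{The Second Term of the Score}\label{sec:second}

Let $\Pm$ be the empirical distribution of the $\bZ_i$, and put $\Dsc_G(u)\equiv\Pm\{f_n(\cdot;u)/p_G\}$.

\begin{lemma}\label{lem:second}
With probability tending to one, every $G\in\Gsc$ and $\kappa\in[0,1]$ with $\sup_A\Dsc_G\le1+\kappa$ satisfy
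$$\Big|\sumim\{\Sbar_G(\bZ_i)-S(\bZ_i;U_i)\}\Big|\le n^{(d+3)\varepsilon}(m^{1/2}+K+m\kappa).$$
\end{lemma}

\begin{proof}
Put $\eta^2\equiv n^{(d+1)\varepsilon}K/m$. Below we attach boundedly many bounded functions $F$ to each $G\in\Gsc$. By Bernstein's inequality and Lemma \ref{lem:net}, typically all of them satisfy
\begin{equation}
|(\Pm-P_0)F|\le C(\eta\|F\|_0+\eta^2\|F\|_\infty).
\label{eq:bern}
\end{equation}

\textit{Step 1: consequences of the bound on $\Dsc_G$.}
Let $x\equiv p_0/p_G$, $w\equiv\min(x,3)-1$ and $\omega\equiv w-1+1/x$. Then $\omega=(x-1)^2/x$ for $x\le3$, and $\omega=1+1/x$ otherwise. Consequently
$$\omega\ge(1-x^{-1/2})^2\ge w^2/25,\qquad P_0\omega\ge H_G^2,\qquad\|w\|_0\le5H_G.$$
Let $t$ be a non-random function on $A$ with $0\le t\le2$. Integrating the bound on $\Dsc_G$ against $t\,dG^0$ gives
$$\Pm\{\overline t\,(1+w)\}\le\Pm(\overline t\,x)\le P_0\overline t+2\kappa.$$
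Also $P_0(\overline t\,w)=P_0(\overline t\,\omega)+(P_0-P_G)\overline t$. Applying (\ref{eq:bern}) to $\overline t\,w$ yields
$$P_0(\overline t\,\omega)+(P_0-P_G)\overline t\le2\kappa+|(\Pm-P_0)\overline t|+C(\eta H_G+\eta^2).$$
First take $t=1$. Then take $t$ to be $1$ plus or minus an entry of $h/(1+\sup|h|)$, and apply Hoeffding's inequality to $\overline t$. Typically this gives
\begin{equation}
H_G^2\le C(\kappa+\eta^2)\quad\mbox{and}\quad|(P_G-P_0)\overline h|\le n^{o(1)}(\kappa+\eta^2+m^{-1/2}).
\label{eq:step1}
\end{equation}

\textit{Step 2: the mean of $\psi$.}
On $\Tsc(u)$ we have $|\psi-S(\cdot;u)|\le n^{o(1)}$, and $|\psi|\le n^{1+o(1)}$ everywhere. So $|E_u\psi|\le n^{o(1)}$ on $A$.

Let $\mathcal E\equiv\{\bz:g(v(\bz))<2n^{-\nu}\}$. This event is typical under $f_n(\cdot;u)$ if $g(u)<n^{-\nu}$, whereas $P_0(\mathcal E)\le n^{-\nu+o(1)}$. The second inequality of (\ref{eq:hell}), applied to $1_{\mathcal E}$, gives
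$$G(g<n^{-\nu})\le2H_G^2+n^{-\nu+o(1)}.$$
By Lemma \ref{lem:lfd}, it follows that
$$|P_G(\psi-\overline h)|+|P_0(\psi-\overline h)|\le n^{o(1)}(H_G^2+n^{-\nu}).$$
Since $P_0\Sbar_0=0$ and $\psi=\Sbar_0$ on $\Zsc_0$, the Cauchy--Schwarz inequality gives $|P_0\psi|\le n^{1-\nu/2+o(1)}\le1/m$. Combining these bounds with (\ref{eq:step1}),
\begin{equation}
|P_G\psi|\le n^{o(1)}(\kappa+\eta^2+m^{-1/2}).
\label{eq:step2}
\end{equation}

\textit{Step 3: the residual.}
We have $P_G\Sbar_G=0$, and the contribution of $\Zsc^c$ to this mean is negligible. Hence $P_GR_G+P_G\psi$ is negligible. Write
$$\Pm R_G=(\Pm-P_0)R_G-(P_G-P_0)R_G+P_GR_G.$$
By (\ref{eq:bern}), (\ref{eq:hell}) and Lemma \ref{lem:stable}, the first two terms are at most $n^{\varepsilon+o(1)}(\eta^2+H_G^2+1/m)$. With (\ref{eq:step1}) and (\ref{eq:step2}) we obtain
$$|\Pm R_G|\le n^{\varepsilon+o(1)}(\kappa+\eta^2+m^{-1/2}).$$

Typically all $\bZ_i$ lie in $\Zsc$, so $\Sbar_G(\bZ_i)=\psi(\bZ_i)+R_G(\bZ_i)$. The variables $\psi(\bZ_i)-S(\bZ_i;U_i)$ do not involve $G$. They are independent, with means $O(1/m)$ and variances at most $n^{o(1)}$. Chebyshev's inequality bounds their sum by $n^\varepsilon m^{1/2}$ with probability tending to one.
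\end{proof}

\section{Completion of the Proof of Theorem \ref{thm:main}}\label{sec:finish}

Let $m>K$, $|\theta-\theta^0|\le n^{-2/3}$ and $G=G_\theta$. On the window of the $i$th group, (\ref{eq:local}) shows that
$$|\ell_n(\bZ_i;\theta,u)-\ell_n(\bZ_i;u)|\le n^{1/2+o(1)}|\theta-\theta^0|=o(1).$$
Outside the window both likelihoods are negligible relative to $p(\bZ_i;\theta,G)$. So (\ref{eq:KKT}) implies
$$\sup_A\Dsc_G\le1+\kappa,\qquad\mbox{where}\quad\kappa\equiv n^{1/2+o(1)}|\theta-\theta^0|+1/m.$$
The posteriors under $(\theta,G)$ and $(\theta^0,G)$ differ by $O(\kappa)$ in total variation. Using (\ref{eq:local}) again,
$$\Sbar(\bZ_i;\theta,G)=\Sbar_G(\bZ_i)-n\Isc(\theta^0,U_i)(\theta-\theta^0)+O(n^{o(1)}\kappa).$$

The bound on $\Dsc_G$ gives $p_G(\bZ_i)\ge f^*(\bZ_i)/(2m)$. Replacing $G$ by the $G'$ of Lemma \ref{lem:net} therefore changes $\sum_i\Sbar_G(\bZ_i)$ by $o(1)$ and increases $\kappa$ by at most $1/m$. Now apply Lemma \ref{lem:second} and (\ref{eq:exact}), with $(d+3)\varepsilon<1/2$. The term $n^{(d+3)\varepsilon}m\kappa$ is $o(mn|\theta-\theta^0|)+o\{(mn)^{1/2}\}$. Uniformly over these $\theta$,
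\begin{equation}
\nabla_\theta L(\theta,G_\theta)=(mn)^{1/2}\{\Delta+o_p(1)\}-mn\{\Isc^0+o_p(1)\}(\theta-\theta^0)+O_p(n^{(d+3)\varepsilon}K).
\label{eq:final}
\end{equation}
The left-hand side vanishes at $(\thetahat,\Ghat)$, and $\varepsilon$ is arbitrarily small. This proves (\ref{eq:main}).

Under (\ref{eq:range}), $\min(m,K)\le n^{-c/2}(mn)^{1/2}$. Asymptotic normality follows. By the equality in (\ref{eq:KKT}), $\widehat\Isc$ is the average over the groups of the posterior means of $\Isc(\thetahat,U)$. So (W) gives $\widehat\Isc-J\to0$ in probability.

The function $L_P$ is Lipschitz. Wherever it is differentiable along a line, its derivative agrees with that of $L(\cdot,G_\theta)$, since the latter function touches it from below. Integrating (\ref{eq:crude}) or (\ref{eq:final}) gives, uniformly for bounded $a$,
$$L_P\{\theta^0+(mn)^{-1/2}a\}-L_P(\theta^0)=a^T\Delta-\tfrac12a^T\Isc^0a+o_p(1).$$
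The submodel in which $q$ entries of $\theta$ are fixed at their true values also satisfies (A1)--(A4). Its maximiser is therefore $(mn)^{1/2}$-consistent too. Maximising the quadratic with and without the constraint gives the $\chi^2_q$ limit.\hfill$\square$

\section{The Gaussian Response Special Case}\label{sec:gauss}

\subsection{Reduction to a Location Mixture}

Let $\overline Z_i$ be the $i$th group mean, and put
$$Q\equiv\sum_{i,j}|Z_{ij}-\overline Z_i|^2\quad\mbox{and}\quad X_i\equiv(1+\theta^0/n)^{-1/2}\overline Z_i.$$
Then $Q/\theta^0\sim\chi^2_{m(n-1)d}$, and the $X_i$ are independent $N(0,I_d)$. With $\varphi_\sigma$ the $N(0,\sigma I_d)$ density, define
$$\Qsc_\sigma\equiv\{(\varphi_\sigma*G)/\varphi_1:\ G\ \mbox{a distribution on}\ \real^d\}\quad\mbox{and}\quad\Gamma(\sigma)\equiv\max_{q\in\Qsc_\sigma}\sumim\log q(X_i).$$
These classes shrink as $\sigma$ increases, and they contain the constant $1$ for $\sigma\le1$. A maximising $G$ is supported in the convex hull of the data, so typically the constraint to $A$ is inactive. Up to a term free of $\theta$,
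$$L_P(\theta)=-\tfrac12m(n-1)d\log\theta-Q/(2\theta)+\Gamma\{\theta/(n+\theta^0)\}.$$

Put $\sighat\equiv\thetahat/(n+\theta^0)$, and let $\Ghat$ now refer to the scale of the $X_i$. Let $T$ be the sum over $i$ of the fitted posterior means of $|X_i-U|^2/\sighat$. By (\ref{eq:KKT}), a maximising $G$ at any $\sigma$ satisfies
\begin{equation}
E\big[\exp\{|X_i-U|^2/(2\sigma)\}\,\big|\,X_i\big]=\frac{\varphi_\sigma(0)}{(\varphi_\sigma*G)(X_i)}\le m.
\label{eq:floor}
\end{equation}
Jensen's inequality gives $0\le T\le2m\log m$. The partial derivative of $L$ in $\theta$ at $(\thetahat,\Ghat)$ is $(Q/\thetahat-mnd+T)/(2\thetahat)$. With probability tending to one this rules out the endpoints of $\Theta$, so
\begin{equation}
\thetahat=\frac{Q}{mnd-T}=\theta^0+O_p(n^{-1/2}).
\label{eq:thetahat}
\end{equation}
This holds uniformly for $\theta^0$ in compact subsets of $(\frac12,2)$.

\subsection{Proof of Theorem \ref{thm:sharp}(a)}

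Put $a_i(u)\equiv\exp\{-|X_i-u|^2/(4\sighat)\}$ and $N_i\equiv\sum_l\exp\{-|X_i-X_l|^2/(16\sighat)\}$. By Jensen's inequality,
$$e^{T/4}\le\prod_{i=1}^m\frac{\int a_i\,d\Ghat}{\int a_i^2\,d\Ghat}.$$
Comparing $\Ghat$ with the empirical distribution of the $X_i$ shows that $\prod_i\int a_i^2\,d\Ghat\ge m^{-m}$. Next, $N_i\ge a_i^{1/2}\sum_la_l^{1/2}$ for every $u$, so $\sum_ia_i/N_i\le1$. The arithmetic--geometric mean inequality then gives $\prod_i\int a_i\,d\Ghat\le m^{-m}\prod_iN_i$. Since $\sighat\le2/n$,
$$T\le4\sumim\log N_i\le T^*\equiv4\sum_{i\ne l}e^{-n|X_i-X_l|^2/32},\qquad\mbox{and}\qquad E(T^*)\le Cm^2n^{-d/2}.$$

By (\ref{eq:thetahat}), $0\le\thetahat-Q/(mnd)\le2T^*/(mnd)$. Also
$$(mn)^{1/2}\{Q/(mnd)-\theta^0+\theta^0/n\}\convdist N\big(0,2(\theta^0)^2/d\big).$$
If $m=o(n^{d/2})$, then $T^*/(mn)=o_p(1/n)$, which proves the first claim. If $d=2$ and $m/n\to c_0$, Fatou's lemma shows that any limit distribution has mean at most $-\theta^0c_0^{1/2}+Cc_0^{3/2}$. This is negative for small $c_0$.\hfill$\square$

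\subsection{The Size of the Fitted Log-Likelihood}

In this subsection $\sigma$ lies between two fixed negative powers of $m$, and $H_q^2\equiv\int(q^{1/2}-1)^2\varphi_1$.

\begin{lemma}\label{lem:loglik}
Fix $\delta,C_0>0$. With probability $1-O(m^{-3})$, every $q\in\Qsc_\sigma$ with $\min_iq(X_i)\ge m^{-C_0}$ satisfies
$$-m^\delta(\sigma^{-d/2}+mH_q^2)\le\sumim\log q(X_i)\le m^\delta\sigma^{-d/2}-\tfrac12mH_q^2.$$
\end{lemma}

\begin{proof}
Let $\mathcal B$ be a ball of radius $C(\log m)^{1/2}$ whose complement has $N(0,I_d)$ probability at most $m^{-8}$. Use moment matching as in Lemma \ref{lem:net}, and mix in a polynomially small multiple of the constant $1$. This gives a subset of $\Qsc_\sigma$, of log-cardinality at most $m^{\delta/2}\sigma^{-d/2}$, that approximates every member uniformly on $\mathcal B$ to any prescribed power of $1/m$. Its members lie between $m^{-C}$ and $m^C$ on $\mathcal B$. Since $H_q^2=2-2\int q^{1/2}\varphi_1$, the approximation changes both $mH_q^2$ and $\sum_i\log q(X_i)$ by $O(1)$ when all $X_i\in\mathcal B$.

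For $m^{-C}\le y\le m^C$ we have $|\log y|\le C(\log m)|y^{1/2}-1|$ and
$$0\le2(y^{1/2}-1)-\log y\le C(\log m)(y^{1/2}-1)^2.$$
So for a member $q$ of the subset, $1_{\mathcal B}\log q$ has variance at most $C(\log m)^2H_q^2$. Its mean lies between $-C(\log m)H_q^2$ and $-H_q^2$, up to $O(m^{-4})$. Bernstein's inequality and a union bound complete the proof.
\end{proof}

By (\ref{eq:floor}), the lemma applies to the maximiser. Also $0\le\Gamma(\sigma)\le Cm\log m+\sum_i|X_i|^2/2$. Hence $E\Gamma(\sigma)\le Cm^\delta\sigma^{-d/2}$ for every $\delta>0$.

\begin{lemma}\label{lem:gain}
If $\sigma^{-d/2}\le m$, then $E\Gamma(\sigma)\ge c\sigma^{-d/2}$.
\end{lemma}

\begin{proof}
Write $M\equiv\sigma^{-d/2}$. If $U\sim N(0,(1-\sigma)I_d)$ and $X|U\sim N(U,\sigma I_d)$, then $X$ has density $\varphi_1$ and $U|X\sim N((1-\sigma)X,\sigma(1-\sigma)I_d)$.

Place at least $cM$ disjoint pairs of adjacent cubes of side $\sigma^{1/2}$ in the unit ball. Let $\chi_l$ be supported on the $l$th pair, equal to $1-o(1)$ on the first cube and $-1+o(1)$ on the second. Choose these values so that $|\chi_l|\le1$ and $E\chi_l(U)=0$. Put $\overline\chi_l(X)\equiv E\{\chi_l(U)|X\}$. Then $\sum_l|\overline\chi_l|\le1$. Moreover $\overline\chi_l(X)\ge c$ when $(1-\sigma)X$ lies in the half of the first cube farthest from the second. So $c/M\le E\overline\chi_l^2\le C/M$.

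The sum $V_l\equiv\sum_i\overline\chi_l(X_i)$ thus has $EV_l^2\ge cm/M$ and $EV_l^4\le C(m/M)^2$. H\"older's inequality gives $E|V_l|\ge c(m/M)^{1/2}$. For $0<a\le1/2$, the function $1+a\sum_l\mbox{sign}(V_l)\overline\chi_l$ is in $\Qsc_\sigma$. Since $\log(1+y)\ge y-y^2$ for $|y|\le1/2$,
$$E\Gamma(\sigma)\ge ca(mM)^{1/2}-a^2m.$$
Take $a$ to be a small multiple of $(M/m)^{1/2}$.
\end{proof}

\subs{}\subsection{Proof of Theorem \ref{thm:sharp}(b)}

We find a scale at which $\Gamma$ decreases quickly, and show that its derivative is large there. Let $m\to\infty$, fix a small $\varepsilon>0$ and put
$$\sigma_1\equiv m^{-1/\gamma},\quad M\equiv\sigma_1^{-d/2}\le m,\quad\beta\equiv\frac{\min(1,d-1-\gamma)}{4\gamma},\quad b\equiv m^{-\beta},\quad\sigma_j\equiv\sigma_1(1+b)^{j-1}.$$

\textit{Step 1: a large increment.}
By Lemmas \ref{lem:loglik} and \ref{lem:gain}, $E\Gamma$ falls by at least $cM$ between $\sigma_1$ and $\sigma_1m^\varepsilon$. So there is a non-random $j$ with $\sigma_j\le\sigma_1m^\varepsilon$ and $E\{\Gamma(\sigma_j)-\Gamma(\sigma_{j+1})\}\ge cbM/\log m$.

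Regard $\Gamma(\sigma)+\sum_i\log\varphi_1(X_i)$ as a function of the data. It is locally Lipschitz. Its gradient in $X_i$ is almost everywhere the posterior mean of $(U-X_i)/\sigma$, which has squared norm at most $2\log m/\sigma$ by (\ref{eq:floor}). For $\sigma\ge\sigma_1$, the Gaussian Poincar\'e inequality bounds its variance by $2m\log m/\sigma_1\le2b^4M^2\log m$. Hence, with probability tending to one,
\begin{equation}
\Gamma(\sigma_j)-\Gamma(\sigma_{j+1})\ge cbM/\log m.
\label{eq:increment}
\end{equation}

Given any closed subinterval of $(\frac12,2)$ with positive length, for large $m$ we can choose an integer $n$ and a $\theta^0$ in it with $\theta^0/(n+\theta^0)=(1-b)\sigma_j$. Then $n$ is of order $1/\sigma_j$. For small $\varepsilon$ we have $n^{-1/2}=o(b)$. So (\ref{eq:thetahat}) gives $(1-2b)\sigma_j\le\sighat\le\sigma_j$ with probability tending to one.

\textit{Step 2: a curvature bound.}
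For $\sighat\le\sigma\le2\sighat$, let $c_\sigma^2\equiv(1-\sigma)/(1-\sighat)$ and define
$$q_\sigma(x)\equiv\frac{\int\varphi_\sigma(x-c_\sigma u)\,d\Ghat(u)}{\varphi_1(x)}\quad\mbox{and}\quad\Phi(\sigma)\equiv\sumim\log q_\sigma(X_i).$$
Then $\Phi\le\Gamma$, with equality at $\sighat$. Dilating $\Ghat$ does not change the likelihood to first order, because $\Ghat$ is optimal. So $-2\sighat\Phi'(\sighat)=md-T$.

The Markov kernel $x\mapsto N(c_\sigma x,(1-c_\sigma^2)I_d)$ preserves $\varphi_1$ and takes $q_{\sighat}\varphi_1$ to $q_\sigma\varphi_1$. Therefore $H_{q_\sigma}\le H_{q_{\sighat}}$.

With probability tending to one, the $X_i$ and the support of $\Ghat$ have norms at most $C(\log m)^{1/2}$. On that support $|c_\sigma u-u|=o(\sighat^{1/2})$. By (\ref{eq:floor}), $\Ghat$ has mass at least $1/(2m)$ within distance $\{2\sighat\log(2m)\}^{1/2}$ of each $X_i$. It follows that $q_\sigma(X_i)\varphi_1(X_i)\ge m^{-C}\varphi_\sigma(0)$.

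Now apply Lemma \ref{lem:loglik} to the class $\Qsc_{\sigma_j/2}$, which contains every $q_\sigma$. Since $\Phi(\sighat)\ge0$, it gives $mH_{q_{\sighat}}^2\le Cm^\delta M$. It then gives $|\Phi|\le Cm^{2\delta}M$ throughout $[\sighat,2\sighat]$.

For $l\ge1$, the quantity $\sigma^l\partial_\sigma^l\log\varphi_\sigma(X_i-c_\sigma u)$ is bounded by $C_l(1+|X_i-c_\sigma u|^2/\sigma)$ on the support of $\Ghat$. The posterior mean of $\exp\{|X_i-c_\sigma U|^2/(2\sigma)\}$ is at most $m^C$. Hence $|\sigma^k\Phi^{(k)}(\sigma)|\le C_km(\log m)^k$ for every $k\ge1$. For smooth $F$ on $[1,2]$, the Landau--Kolmogorov inequality states that
$$\|F''\|_\infty\le C_k\big(\|F\|_\infty+\|F\|_\infty^{1-2/k}\|F^{(k)}\|_\infty^{2/k}\big).$$
Apply it to $F(y)=\Phi(y\sighat)$, with $2\delta+2/k<\beta/2$. This gives $|\sighat^2\Phi''|\le Mb^{-1/2}$ for large $m$.

\textit{Step 3: the bias.}
The ratio $(\sigma_{j+1}-\sighat)/\sighat$ lies between $b$ and $4b$. Taylor's theorem yields
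$$\Gamma(\sigma_j)-\Gamma(\sigma_{j+1})\le\Phi(\sighat)-\Phi(\sigma_{j+1})\le\frac{\sigma_{j+1}-\sighat}{2\sighat}\,(md-T)+CMb^{3/2}.$$
Comparison with (\ref{eq:increment}) gives $md-T\ge cM/\log m$. Also $M\ge cn^{d/2}$ and $(mn)^{1/2}=o(M/\log m)$. Since $\thetahat=Q/\{m(n-1)d+(md-T)\}$, with probability tending to one,
\begin{equation}
\thetahat-\theta^0<-\frac{n^{d/2-1}}{m(\log m)^2}.
\label{eq:bias}
\end{equation}
Here $\log m/\log n=\gamma+O(\varepsilon)+o(1)$.

\textit{Step 4: fixing the true value.}
Let $O_l$ be the set of $\theta^0\in(\frac12,2)$ for which there are $m,n\ge l$, with $|\log m/\log n-\gamma|<1/l$, such that (\ref{eq:bias}) has probability greater than $1-1/l$. Steps 1--3 show that $O_l$ is dense. It is open, because the inequality in (\ref{eq:bias}) is strict and the law of the data is continuous in $\theta^0$ in total variation. By Baire's theorem, $\bigcap_lO_l$ is a dense $G_\delta$ set. Each of its points has the property claimed.\hfill$\square$

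\end{document}
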